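\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bstar}{\beta^*}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}

\title{A Short Proof of Last-Iterate Convergence\\ in M\"obius Pricing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bichler, Hierhager and H\"ohener showed that symmetric payoff-gradient learning in M\"obius pricing games has a unique solution from every feasible initial strategy, and that this solution converges uniformly to the rest point at rates of optimal order. We give a shorter, self-contained proof of their whole theorem. Clearing the denominator turns the singular learning equation into a condition on the product of two nonnegative numbers. Existence then follows by Perron's method between two explicit functions, with no numerical scheme. The Lyapunov property and all upper bounds on the error come from a single maximization, which needs neither barriers nor a comparison principle. The algebraic lower bounds are read off from the existence proof. The argument also removes one of the two hypotheses on the learning metric, and it improves the general dissipation estimate by at least a factor of two.
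\end{abstract}

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================

A seller who competes on price must weigh the markup against the chance of making the sale. When costs are private, a strategy assigns a price to each cost, and a natural way to learn one is to move each price along its marginal profit. The usual convergence theory for gradient play does not cover this process, because the first-price auction is not a monotone game and violates the Minty condition \citep{bichler2025beyond}.

\Citet{bhh2026} proved that it converges nonetheless when all players share one strategy. Their Theorem~1 applies to the class of \emph{M\"obius pricing games}, which includes first-price and pay-as-bid auctions and Bertrand competition with inelastic demand. It gives existence and uniqueness of the learning path, a Lyapunov functional, and rates of optimal order. The proof rests on nine lemmas, among them the convergence of a regularized finite-difference scheme. This paper gives a direct proof.

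\paragraph{A motivating example: the uniform duopoly.}
Two sellers have independent uniform costs in $[0,1]$, and the lower price wins. If $\beta(t,c)$ is the price of cost $c$ at learning time $t$, gradient play reads
\[
\partial_t\beta=(1-c)-\frac{\beta-c}{\partial_c\beta},
\]
and the equilibrium is $\bstar(c)=(1+c)/2$. The right-hand side is undefined where several costs quote the same price. We write the equation as
\[
\partial_c\beta\cdot\bigl(1-c-\partial_t\beta\bigr)=\beta-c .
\]
The first factor is the \emph{slope} of the strategy. We call the second factor the \emph{slack}: it is the amount by which the price rises more slowly than $1-c$. Thus slope times slack equals markup. This relation has no singularity, and it treats time and type alike.

It also shows why learning converges. At a smooth interior extremum of the error $y=\beta-\bstar$ the slope is $\frac12$, and the relation becomes $\partial_ty=-2y$. Bichler et al.\ make the same observation and implement it through barriers. We use it as it stands, at the point where the absolute error plus a multiple of time is largest.

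\paragraph{Results.}
Theorem~\ref{thm:main} below contains every assertion of Theorem~1 of \citet{bhh2026}, for the same notion of solution. It is stronger in two respects.
\begin{enumerate}
\item \emph{Metrics.} The learning weight only has to be continuous, positive, and Lipschitz in the action. The additional monotonicity condition (G2) of the original theorem is not needed.
\item \emph{Dissipation.} The error $\cE$ decreases at speed at least $\varphi_-\Psi(\cE)\cE$, in place of $\frac12\varphi_-\Psi(\cE/2)\cE$. Here $\varphi_-$ is the smallest weight and $\Psi$ is the weakly increasing function in \eqref{eq:psi}.
\end{enumerate}

\paragraph{Method: a product instead of a quotient.}
In product form, a subsolution is described by a closed condition on its test functions, and the failure of the supersolution property by an open one. Pooling and the constraints on actions then need no separate treatment. This shortens each of the three parts of the proof.
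\begin{itemize}
\item \emph{Existence.} The original proof builds a projected grid scheme with a slope floor, proves it monotone under a step-size condition, and identifies its half-relaxed limits. We take the largest subsolution.
\item \emph{Convergence.} The original proof combines clipped barriers, comparison, a restart lemma, and a separate time envelope for each estimate. We test the solution with $\bstar(c)\pm kt$ and obtain one inequality, \eqref{eq:decrement}, from which all the estimates follow.
\item \emph{Optimality.} The original proof constructs a subsolution whose decay rate varies with the type. We start learning at the break-even price, where the algebraic lower bounds follow because the slack is nonnegative.
\end{itemize}
Uniqueness still uses one doubling of variables. Since the product is symmetric in its two factors, we can weight the type exponentially as well as the time, and this is what removes (G2).

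\paragraph{Scope.}
We treat the continuous-time dynamics of one common strategy. The other results of \citet{bhh2026}, on the equilibrium property of the limit and on the grid algorithm, are neither used nor reproved. In particular, our existence proof does not show that their algorithm converges.

\paragraph{Related work.}
The model, the solution concept, and the theorem are due to \citet{bhh2026}, and we know of no other proof. From their paper we keep the integrating factor for the rest point, the tilting argument for monotonicity in the type, the cancellation at the rest point that they call the error identity, and the use of affine strategies in the duopoly. Gradient learning in discretized first-price auctions is studied with other tools by \citet{ahunbay2026gradient} and \citet{burgermeister2026}.

Products of derivatives are familiar from probability. The equation $\partial_1U\,\partial_2U=\rho$, with solution $2\sqrt{\rho x_1x_2}$, describes longest increasing subsequences \citep{aldous1995}. Viscosity theories for such equations were developed by \citet{calder2014} for non-dominated sorting and by \citet{calder2015} for last-passage percolation. Our lower barrier is this square-root solution. Their theorems do not apply as stated, because our coefficients depend on the unknown.

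The remaining tools are standard. Doubling of variables goes back to \citet{crandall1983}. Perron's method for viscosity solutions is due to \citet{ishii1987}, and we follow the presentation in \citet[Section~4]{crandall1992}. Describing an equation by a closed set of admissible derivatives is the viewpoint of \citet{harvey2011}. Exponential weights for equations with data on two characteristic lines appear in \citet{bielecki1956}. We prove each step that we need, so no result of these papers is assumed.

%=====================================================================
\section{M\"obius pricing games}\label{sec:model}
%=====================================================================

We recall the part of the model of \citet{bhh2026} that enters the theorem.

\subsection{The payoff field}

Players have private types $c\in[0,1]$ and choose real actions. The game is a M\"obius pricing game with coefficients $(A,B,\mu)$ if, against rivals who follow a strategy $\beta$ with positive slope, the marginal payoff of type $c$ at the action $\beta(c)$ equals
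\[
A(c)-B(c)\,\frac{\beta(c)-\mu(c)}{\beta'(c)} .
\]
For instance, first-price procurement with $n$ bidders and independent uniform costs has $A=(1-c)^{n-1}$, $B=(n-1)(1-c)^{n-2}$ and $\mu(c)=c$. From now on the game matters only through its coefficients.

\subsection{Assumptions}

\begin{assumption}\label{ass:main}
The functions $A,B,\mu:[0,1]\to\R$ are continuous, $A$ and $B$ are positive on $[0,1)$, and the \emph{anchor} $\mu$ is weakly increasing.
\end{assumption}

Put
\[
C=\mu(1),\qquad w=C-\mu,\qquad R=w(0),\qquad \cK=\{(c,z):0\le c\le1,\ \mu(c)\le z\le C\}.
\]
A strategy $b:[0,1]\to\R$ is \emph{feasible} if it is continuous and weakly increasing and its graph lies in $\cK$. A \emph{rest point} is a function $\bstar$, continuous on $[0,1]$ and differentiable on $[0,1)$, such that
\begin{equation}\label{eq:rest}
A\,(\bstar)'=B\,(\bstar-\mu)\quad\text{on }[0,1),\qquad \bstar(1)=C .
\end{equation}
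The learning metric enters through its reciprocal, the \emph{weight} $\varphi$.

\begin{assumption}\label{ass:metric}
The weight $\varphi:\cK\to(0,\infty)$ is continuous, and for some constant $L$ we have $|\varphi(c,z)-\varphi(c,z')|\le L|z-z'|$ whenever $(c,z),(c,z')\in\cK$.
\end{assumption}

We write $\varphi_-$ and $\varphi_+$ for the smallest and largest values of $\varphi$. The Lipschitz bound is condition (G1) of \citet{bhh2026}. Their condition (G2), which we omit, asks that $z\mapsto\varphi(c,z)(z-\mu(c))$ be strictly increasing.

\subsection{Learning dynamics}

Payoff-gradient learning is the equation
\begin{equation}\label{eq:GF}
\partial_t\beta=\varphi(c,\beta)\Bigl(A(c)-B(c)\,\frac{\beta-\mu(c)}{\partial_c\beta}\Bigr)\quad(0\le c<1),\qquad\beta(t,1)=C.\tag{GF}
\end{equation}
Define two continuous nonnegative functions on $\cK$ by
\[
f(c,z)=\varphi(c,z)A(c),\qquad r(c,z)=\varphi(c,z)B(c)\bigl(z-\mu(c)\bigr).
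\]
Where the slope is positive, \eqref{eq:GF} is equivalent to the \emph{product form}
\begin{equation}\label{eq:product}
\partial_c\beta\cdot\bigl(f(c,\beta)-\partial_t\beta\bigr)=r(c,\beta).
\end{equation}

%=====================================================================
\section{Global convergence}\label{sec:convergence}
%=====================================================================

This section recalls the solution concept and states the theorem. Let $\cB_T=[0,T]\times[0,1]$, and call the points of $(0,T]\times[0,1)$ \emph{tested}. A function $U(t,c)$ is \emph{confined} if $\mu(c)\le U(t,c)\le C$ everywhere. Such a function equals $C$ at $c=1$. Solutions are confined by definition, so we state Definition~3.1 of \citet{bhh2026} for confined functions only.

\begin{definition}[Solution]\label{def:solution}
Let $U:\cB_T\to\R$ be confined. For $\psi\in C^1(\R^2)$ and a tested point $(t,c)$, write $z=U(t,c)$. If $\partial_c\psi(t,c)>0$, the \emph{residual} is the value at $(t,c)$ of
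\[
\partial_t\psi-\varphi(c,z)\Bigl(A(c)-B(c)\,\frac{z-\mu(c)}{\partial_c\psi}\Bigr).
\]
\begin{itemize}
\item $U$ is a \emph{subsolution} if the following holds whenever $U-\psi$ attains its maximum over $\cB_T$ at a tested point. If $z>\mu(c)$, then $\partial_c\psi>0$ and the residual is at most $0$. If $z=\mu(c)$, then $\partial_t\psi\le\varphi(c,z)A(c)$.
\item $U$ is a \emph{supersolution} if the residual is at least $0$ whenever $U-\psi$ attains its minimum over $\cB_T$ at a tested point with $\partial_c\psi>0$.
\end{itemize}
A \emph{solution from} $b$ is a continuous confined function $\beta$ on $[0,\infty)\times[0,1]$ with $\beta(0,\cdot)=b$ that is both a subsolution and a supersolution on every $\cB_T$.
\end{definition}

We write $D^+$ for the upper right Dini derivative. The rates are expressed through
\begin{equation}\label{eq:psi}
\Psi(E)=\min\{A(c)/w(c):\ 0\le c<1,\ w(c)\ge E\}\qquad(0<E\le R).
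\end{equation}

\begin{theorem}[Global last-iterate convergence]\label{thm:main}
Under Assumptions~\ref{ass:main} and~\ref{ass:metric} there is exactly one rest point $\bstar$. It is a feasible strategy and is the same for all weights. For every feasible strategy $b$ the following hold.
\begin{enumerate}
\item[(i)] \emph{Solution.} Exactly one solution $\beta$ starts from $b$, and $\beta(t,\cdot)$ is feasible at all times $t\ge0$.

\item[(ii)] \emph{Lyapunov functional.} The function $\Psi$ is positive on $(0,R]$. The error $\cE(t)=\max_c|\beta(t,c)-\bstar(c)|$ tends to $0$, and at every time with $\cE(t)>0$,
\begin{equation}\label{eq:dini}
D^+\cE(t)\le-\varphi_-\Psi\bigl(\cE(t)\bigr)\cE(t)\le-\tfrac12\varphi_-\Psi\bigl(\cE(t)/2\bigr)\cE(t)<0 .
\end{equation}
If $A\ge aw^p$ on $[0,1)$ for some $a>0$ and $p\ge1$, then $D^+\cE\le-\varphi_-a\,\cE^p$, and for $t\ge t_0\ge0$,
\begin{equation}\label{eq:power}
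\cE(t)\le
\begin{cases}
\cE(t_0)\,\e^{-\varphi_-a(t-t_0)},&p=1,\\[1mm]
\cE(t_0)\bigl(1+(p-1)\varphi_-a\,\cE(t_0)^{p-1}(t-t_0)\bigr)^{-1/(p-1)},&p>1.
\end{cases}
\end{equation}

\item[(iii)] \emph{Optimality.} Let $p\ge1$, $\mu(c)=c$, $A=w^p$, $B=pw^{p-1}$ and $b=\mu$. For every weight that satisfies Assumption~\ref{ass:metric},
\[
\tfrac12\e^{-4\varphi_+t}\le\cE(t)\le\tfrac12\e^{-\varphi_-t}\quad(p=1),\qquad
\cE(t)\asymp(1+t)^{-1/(p-1)}\quad(p>1).
\]
So the orders in \eqref{eq:power} cannot be improved, and no bound $\cE(t)=O((1+t)^{-\nu})$ with $\nu>0$ holds for all coefficients that satisfy Assumption~\ref{ass:main}.
\end{enumerate}
\end{theorem}

For an integer $p$, the game in (iii) is first-price procurement with $p+1$ uniform bidders who begin by bidding their costs. The following metric is covered here but not by the original theorem.

\begin{example}[An exponential mirror map]
In the uniform duopoly, the mirror map $\e^{2z}/4$ has the weight $\varphi=\e^{-2z}$. Condition (G2) fails at $c=0$, since $z\e^{-2z}$ decreases for $z>\frac12$. Theorem~\ref{thm:main} gives a unique solution with $\cE(t)\le\cE(0)\exp(-t/\e^2)$.
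\end{example}

\paragraph{Proof outline.}
The proof is in Appendix~\ref{app:proof}. Lemma~\ref{lem:product} rewrites Definition~\ref{def:solution} in product form, and Lemma~\ref{lem:rest} solves the linear equation \eqref{eq:rest}. Comparison (Lemma~\ref{lem:comparison}) and Perron's method (Lemma~\ref{lem:existence}) give uniqueness and existence. Part (ii) follows from the inequality
\begin{equation}\label{eq:decrement}
\cE(t_1)+(t_1-t_0)\,\varphi_-\Psi\bigl(\cE(t_1)\bigr)\cE(t_1)\le\cE(t_0)\qquad\bigl(0\le t_0<t_1,\ \cE(t_1)>0\bigr)
\end{equation}
of Lemma~\ref{lem:decrement}. The proof of that lemma is independent of comparison and existence. For $p>1$, part (iii) comes from the bound $\beta\le b+\varphi_+tA$ that the construction of the solution provides. For $p=1$ it comes from one affine supersolution.

%=====================================================================
\section{Conclusion}
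%=====================================================================

Written as slope times slack, the learning equation is accessible to the basic arguments of viscosity theory, and its long-run behavior reduces to one maximization. The Lipschitz condition on the weight is used only for comparison: for any continuous positive weight, every solution satisfies Theorem~\ref{thm:main}(ii). We do not know whether uniqueness holds in that generality. The proof also leaves open the question, raised by \citet{bhh2026}, of what happens when the players learn separate strategies.

\appendix
%=====================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
%=====================================================================

\paragraph{Notation.}
Let $U$ be confined on $\cB_T$ and let $x=(t,c)$ be a tested point. A function $\psi$ that is $C^1$ near $x$ \emph{touches $U$ from above} at $x$ if $U-\psi$ has a local maximum there, relative to $\cB_T$. It touches \emph{from below} if $U-\psi$ has a local minimum. The \emph{slope} and the \emph{slack} of such a contact are
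\[
u=\partial_c\psi(x),\qquad v=f\bigl(c,U(x)\bigr)-\partial_t\psi(x).
\]
With $r=r(c,U(x))$, we consider the two conditions
\begin{align}
u\ge0,\qquad v\ge0,\qquad uv&\ge r,\tag{P}\label{P}\\
u>0,\qquad v>0,\qquad uv&>r.\tag{SP}\label{SP}
\end{align}
As conditions on $(c,U(x),\nabla\psi(x))\in\cK\times\R^2$, \eqref{P} is closed and \eqref{SP} is open. Both remain true when $u$ or $v$ is increased.

At a contact from above we have, for small $h>0$,
\begin{equation}\label{eq:onesided}
\begin{aligned}
\psi(t,c+h)-\psi(t,c)&\ge U(t,c+h)-U(t,c),\\
\psi(t,c)-\psi(t-h,c)&\le U(t,c)-U(t-h,c).
\end{aligned}
\end{equation}
At a contact from below the inequalities are reversed. They hold also at $c=0$ and at $t=T$. In particular, if $U$ is $C^1$ near $x$, a contact from above has at least the slope and slack of $U$ itself, and a contact from below has at most these.

\begin{lemma}[Product form]\label{lem:product}
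Let $U$ be confined on $\cB_T$.
\begin{enumerate}
\item[(a)] Where $U=\mu$, every contact from above satisfies \eqref{P}. Where $U=C$, no contact from below satisfies \eqref{SP}.
\item[(b)] $U$ is a subsolution if and only if every contact from above satisfies \eqref{P}. It is a supersolution if and only if no contact from below satisfies \eqref{SP}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U(x)=\mu(c)$, so that $r=0$. Since $U\ge\mu$ and $\mu$ is weakly increasing, \eqref{eq:onesided} gives $u\ge0$ and $\partial_t\psi\le0$. Hence $v\ge0$, and \eqref{P} holds. If $U(x)=C$, then $U\le C$ and the reverse of \eqref{eq:onesided} give $u\le0$ for every contact from below.

(b) Local contacts can be made global. Normalize $\psi(x)=U(x)$, and take a smooth cutoff $0\le\chi\le1$ of small support that equals $1$ near $x$. Then replace $\psi$ by $\chi\psi+(1-\chi)C$ for a contact from above, and by $\chi\psi+(1-\chi)\mu(0)$ for a contact from below.

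For $u>0$ the residual equals $(r-uv)/u$. If $U(x)>\mu(c)$, then $r>0$, so \eqref{P} says exactly that $u>0$ and the residual is at most $0$. If $U(x)=\mu(c)$, Definition~\ref{def:solution} asks for $v\ge0$, and by (a) both this and \eqref{P} hold. Finally, the supersolution condition fails exactly when $u>0$ and $uv>r$. As $r\ge0$, this is \eqref{SP}.
\end{proof}

\begin{lemma}[Rest point]\label{lem:rest}
Equation \eqref{eq:rest} has exactly one solution. It is a feasible strategy and is $C^1$ on $[0,1)$.
\end{lemma}

\begin{proof}
Let $\kappa=B/A$ on $[0,1)$. Put $\bstar(1)=C$ and
\[
\bstar(c)=C-\int_c^1w(s)\,\kappa(s)\exp\Bigl(-\int_c^s\kappa\Bigr)\,ds\qquad(0\le c<1).
\]
The factor multiplying $w(s)$ is positive with integral at most $1$, and $0\le w(s)\le w(c)$. So $\mu\le\bstar\le C$, which also gives continuity at $1$. Differentiation yields $(\bstar)'=\kappa(\bstar-\mu)\ge0$ on $[0,1)$. The difference $y$ of two solutions satisfies $(y^2)'=2\kappa y^2\ge0$ and $y(1)=0$, so it vanishes.
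\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $U$ be an upper semicontinuous subsolution and $V$ a lower semicontinuous supersolution on $\cB_T$, both confined. If $U\le V$ at $t=0$, then $U\le V$ on $\cB_T$.
\end{lemma}

\begin{proof}
\emph{Idea.} At a maximum of $(U-V)\e^{-\lambda(t-c)}$, the function $V$ has both a larger slope and a larger slack than $U$. For large $\lambda$ its product is then too large.

\emph{Step 1: the constant.} There is $K\ge0$ such that, whenever $\mu(c)\le z_2\le z_1\le C$,
\begin{equation}\label{eq:K}
f(c,z_1)-f(c,z_2)\le K(z_1-z_2),\qquad \sqrt{r(c,z_2)}-\sqrt{r(c,z_1)}\le K(z_1-z_2).
\end{equation}
The first bound is immediate from Assumption~\ref{ass:metric}. In the second, the left side is at most $\sqrt{B(c)(z_1-\mu(c))}\,\bigl(\sqrt{\varphi(c,z_2)}-\sqrt{\varphi(c,z_1)}\bigr)$, and $\sqrt\varphi$ is Lipschitz in $z$ with constant $L/(2\sqrt{\varphi_-})$. Put $\lambda=2K+2$ and $\omega(t,c)=\e^{\lambda(t-c)}$.

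\emph{Step 2: doubling.} Suppose that $m=\max_{\cB_T}(U-V)/\omega$ is positive. Let $(x_n,y_n)$ maximize
\[
U(x)-V(y)-m\,\omega(x)-\tfrac n2|x-y|^2
\]
over $\cB_T\times\cB_T$. The maximum is at least $0$, so $|x_n-y_n|^2\le2R/n$. Along a subsequence, $x_n$ and $y_n$ tend to one point $x_0=(t_0,c_0)$, while $U(x_n)\to z_1$ and $V(y_n)\to z_2$. By semicontinuity,
\[
m\,\omega(x_0)\le z_1-z_2\le U(x_0)-V(x_0)\le m\,\omega(x_0).
\]
All these terms thus equal one number $\delta>0$. Since $U\le V$ at $t=0$ and $U=V=C$ at $c=1$, the point $x_0$ is tested, and so are $x_n$ and $y_n$ for large $n$.

\emph{Step 3: the two products.} The function $m\omega+\frac n2|\cdot-y_n|^2$ touches $U$ from above at $x_n$, and $-\frac n2|x_n-\cdot|^2$ touches $V$ from below at $y_n$. Let $(u_n,v_n,r_n)$ and $(u_n',v_n',r_n')$ be the values of $(u,v,r)$ at these two contacts. The first gradient exceeds the second by $m\nabla\omega(x_n)$, which tends to $(\lambda\delta,-\lambda\delta)$. Hence, by \eqref{eq:K},
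\[
u_n'-u_n\to\lambda\delta,\qquad v_n'-v_n\to\lambda\delta-f(c_0,z_1)+f(c_0,z_2)\ge(\lambda-K)\delta .
\]
For large $n$ both differences exceed $\gamma=(K+1)\delta$. The first contact satisfies \eqref{P}, so $u_n'$ and $v_n'$ are positive. The second does not satisfy \eqref{SP}, so
\[
r_n'\ge u_n'v_n'\ge(u_n+\gamma)(v_n+\gamma)\ge\bigl(\sqrt{u_nv_n}+\gamma\bigr)^2\ge\bigl(\sqrt{r_n}+\gamma\bigr)^2 .
\]
In the limit, $\sqrt{r(c_0,z_2)}-\sqrt{r(c_0,z_1)}\ge(K+1)\delta$. This contradicts \eqref{eq:K}.
\end{proof}

\begin{lemma}[Existence]\label{lem:existence}
From every feasible $b$ there is a solution $\beta$, and it satisfies $\beta(t,c)\le b(c)+\varphi_+tA(c)$.
\end{lemma}

\begin{proof}
\emph{Idea.} The largest subsolution is a solution, because it could be raised near any point at which \eqref{SP} holds. We fix $T$ in Steps 1--3.

\emph{Step 1: two barriers.} Let $\rho=\max_{\cK}r$ and
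\[
U_0=\max\bigl\{\mu(c),\ b(c)-2\sqrt{\rho\,t(1-c)}\bigr\},\qquad V_0=\min\bigl\{C,\ b(c)+\varphi_+tA(c)\bigr\}.
\]
Both are continuous and confined, both equal $b$ at $t=0$, and $U_0\le V_0$. Where $U_0>\mu$, the monotonicity of $b$ and \eqref{eq:onesided} show that a contact from above has
\[
u\ge\sqrt{\rho t/(1-c)},\qquad v\ge\sqrt{\rho(1-c)/t},
\]
so $uv\ge\rho\ge r$. Where $V_0<C$, a contact from below has $\partial_t\psi\ge\varphi_+A(c)$, so $v\le0$. Lemma~\ref{lem:product}(a) covers the remaining points. Thus $U_0$ is a subsolution and $V_0$ a supersolution.

Let $\cS$ be the set of confined upper semicontinuous subsolutions $U\le V_0$, and let $W$ be their pointwise supremum. Its lower and upper semicontinuous envelopes satisfy $U_0\le\underline W\le W\le\overline W\le V_0$.

\emph{Step 2: $\overline W$ is a subsolution.} Let $\psi$ touch $\overline W$ from above at $x$. After adding $|\cdot-x|^2$ and a constant to $\psi$, we have $\psi(x)=\overline W(x)$ and $\overline W-\psi\le-|\cdot-x|^2$ on a compact neighborhood $N$ of $x$ that consists of tested points. Choose $U_n\in\cS$ and $y_n\to x$ with $U_n(y_n)\to\overline W(x)$, and let $x_n$ maximize $U_n-\psi$ on $N$. Then
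\[
(U_n-\psi)(y_n)\le(U_n-\psi)(x_n)\le-|x_n-x|^2,
\]
and the left side tends to $0$. So $x_n\to x$ and $U_n(x_n)\to\overline W(x)$. For large $n$, $\psi$ touches $U_n$ from above at $x_n$, and the closed condition \eqref{P} passes to the limit. Hence $\overline W\in\cS$, and $W=\overline W$.

\emph{Step 3: $\underline W$ is a supersolution.} Suppose that $\psi$ touches $\underline W$ from below at $x$, with $\psi(x)=\underline W(x)$, and that \eqref{SP} holds. Then $\psi(x)<V_0(x)$, for otherwise $\psi$ would also touch the supersolution $V_0$ from below. Let
\[
\psi_\varepsilon=\psi+\varepsilon^2-|\cdot-x|^2,\qquad N=\{y\in\cB_T:|y-x|<2\varepsilon\}.
\]
For small $\varepsilon$, the set $N$ consists of tested points, and on it $\psi\le W$ and $\psi_\varepsilon<V_0$. Since \eqref{SP} is open, we may also assume that $\psi_\varepsilon$, with its own value and gradient, satisfies \eqref{SP} wherever $\psi_\varepsilon\ge\mu$ in $N$.

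Put $\widetilde W=\max\{W,\psi_\varepsilon\}$ on $N$ and $\widetilde W=W$ elsewhere. This function agrees with $W$ where $|y-x|\ge\varepsilon$, so it is upper semicontinuous, and $W\le\widetilde W\le V_0$. A function that touches $\widetilde W$ from above touches $W$ or $\psi_\varepsilon$ from above, at the same point and value. In both cases \eqref{P} holds, so $\widetilde W\in\cS$. It follows that $\psi_\varepsilon\le W$ on $N$, and therefore $\underline W(x)\ge\psi_\varepsilon(x)=\underline W(x)+\varepsilon^2$, which is absurd.

Since $W=\underline W=b$ at $t=0$, Lemma~\ref{lem:comparison} now gives $W\le\underline W$. So $\beta_T=W$ is a continuous subsolution and supersolution on $\cB_T$.

\emph{Step 4: all horizons.} Let $T<T'$. Extend $\beta_T$ to $\cB_{T'}$ by the value $\mu(c)$ for $t>T$. By Lemma~\ref{lem:product}(a), this is an upper semicontinuous subsolution. Likewise, the extension by $C$ is a lower semicontinuous supersolution. By Lemma~\ref{lem:comparison}, $\beta_{T'}$ lies between the two, so it equals $\beta_T$ on $\cB_T$. The functions $\beta_T$ therefore define a solution $\beta\le V_0$.
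\end{proof}

\begin{lemma}[Decrement]\label{lem:decrement}
The function $\Psi$ is positive, weakly increasing and left-continuous on $(0,R]$, and every solution satisfies \eqref{eq:decrement}.
\end{lemma}

\begin{proof}
For $0<E\le R$ the set $\{w\ge E\}$ is a nonempty compact subset of $[0,1)$ that shrinks as $E$ grows. This gives positivity and monotonicity. If $E_n\uparrow E$, minimizers for $\Psi(E_n)$ have a limit point $c$ with $w(c)\ge E$, so $\lim\Psi(E_n)=A(c)/w(c)\ge\Psi(E)$. This gives left continuity.

Let $E_1=\cE(t_1)>0$ and $0<k<\varphi_-\Psi(E_1)E_1$. Choose $(t,c)$ to maximize
\[
|\beta(t,c)-\bstar(c)|+kt\qquad\text{over }[t_0,t_1]\times[0,1].
\]
Write $\beta(t,c)-\bstar(c)=\sigma E$ with $\sigma=\pm1$ and $E\ge0$. Maximality gives $E\ge E_1$. Both $\beta(t,c)$ and $\bstar(c)$ lie in $[\mu(c),C]$, so $w(c)\ge E\ge E_1$, and in particular $c<1$. With $d=\bstar(c)-\mu(c)\in[0,w(c)]$ and $\varphi=\varphi(c,\beta(t,c))$,
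\begin{equation}\label{eq:kd}
kd\le kw(c)<\varphi_-\Psi(E_1)\,w(c)\,E_1\le\varphi A(c)E .
\end{equation}

Suppose that $t>t_0$. Continue $\bstar$ affinely to the left of $0$. Then $\psi(s,\cdot)=\bstar-\sigma ks$ touches $\beta$ at $(t,c)$ on $\cB_{t_1}$, from above if $\sigma=1$ and from below if $\sigma=-1$. By \eqref{eq:rest}, this contact has
\[
u=\frac{Bd}A,\qquad v=\varphi A+\sigma k,\qquad r=\varphi B(d+\sigma E),\qquad\text{so}\qquad uv-r=\sigma\,\frac BA\,(kd-\varphi AE).
\]
If $\sigma=1$, then \eqref{eq:kd} gives $uv<r$, which violates \eqref{P}. If $\sigma=-1$, it gives $uv>r\ge0$ with $u\ge0$, which is \eqref{SP}. Lemma~\ref{lem:product} excludes both cases.

Hence $t=t_0$, and so $E_1+kt_1\le\cE(t_0)+kt_0$. Letting $k$ increase to $\varphi_-\Psi(E_1)E_1$ proves \eqref{eq:decrement}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:rest} gives the claims on the rest point, since \eqref{eq:rest} does not involve $\varphi$.

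\emph{(i)} Existence is Lemma~\ref{lem:existence}, and uniqueness is Lemma~\ref{lem:comparison}. It remains to show that $\beta(t,\cdot)$ is weakly increasing for $t>0$. If it is not, there are $c_1<c_2$ and $\varepsilon>0$ with $\beta(t,c_1)+\varepsilon c_1>\beta(t,c_2)+\varepsilon c_2$. Maximize $\beta(s,c)+\varepsilon c-n(s-t)^2$ over $[0,t]\times[0,c_2]$. The maximum is at least $\beta(t,c_1)+\varepsilon c_1$, so the maximizing time tends to $t$ as $n\to\infty$. By continuity, for large $n$ a maximizer has $s>0$ and $c<c_2$. It is then a contact from above on $\cB_t$ with slope $-\varepsilon$, which violates \eqref{P}.

\emph{(ii)} The error $\cE$ is continuous with values in $[0,R]$, and it is weakly decreasing by \eqref{eq:decrement}. Divide \eqref{eq:decrement} by $t_1-t_0$ and let $t_1\downarrow t_0$. Left continuity of $\Psi$ gives the first inequality of \eqref{eq:dini}, and monotonicity and positivity of $\Psi$ give the others. If $\cE(t)\ge\varepsilon>0$, then \eqref{eq:decrement} with $t_0=0$ yields $t\,\varphi_-\Psi(\varepsilon)\,\varepsilon\le R$. Thus $\cE(t)\to0$.

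Now let $A\ge aw^p$. Then $\Psi(E)\ge aE^{p-1}$, so $D^+\cE\le-\varphi_-a\,\cE^p$ where $\cE>0$. Once $\cE$ vanishes it stays zero, and both remaining claims are trivial. While $\cE>0$, let $F$ be a primitive of $E^{-p}$. The continuous function $F(\cE(t))+\varphi_-at$ has nonpositive upper right Dini derivative, so it is weakly decreasing. Solving for $\cE(t)$ gives \eqref{eq:power}.

\emph{(iii)} These coefficients satisfy Assumption~\ref{ass:main} with $w=1-c$, and the rest point is $\bstar=\mu+w/(p+1)$. The upper bounds are \eqref{eq:power} with $a=1$ and $\cE(0)=1/(p+1)$.

Let $p>1$. By Lemma~\ref{lem:existence}, $\beta\le\mu+\varphi_+tw^p$. At the type with $w^{p-1}=1/\bigl(2(p+1)(1+\varphi_+t)\bigr)$ this gives
\[
\cE(t)\ge\frac w{p+1}-\varphi_+tw^p\ge\frac w{2(p+1)},
\]
which is of order $(1+t)^{-1/(p-1)}$. For $p=1+2/\nu$ the error is therefore not $O((1+t)^{-\nu})$.

Let $p=1$, and put $\theta=\e^{-4\varphi_+t}$ and $V=\bstar-\frac12\theta w$. This function is smooth and confined, and it equals $b$ at $t=0$. It has slope $u=\frac12(1+\theta)$, slack $v=\varphi w-2\varphi_+\theta w\le\varphi w(1-2\theta)$, and $r=\frac12\varphi w(1-\theta)$. Hence
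\[
uv\le\tfrac12\varphi w\,(1-\theta-2\theta^2)\le r,
\]
so $V$ is a supersolution. Lemma~\ref{lem:comparison} gives $\beta\le V$, and at $c=0$ we obtain $\cE(t)\ge\frac12\e^{-4\varphi_+t}$.
\end{proof}

\end{document}
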